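\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\zz}{\mathfrak{z}}

\begin{document}

\title{A $g$-theorem for sphere bundles over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $g$-theorem describes the face vectors of triangulated spheres. We describe the face vectors of all triangulations of $S^1\times S^{d-2}$, and of the non-orientable $S^{d-2}$-bundle over $S^1$, for every $d\geq 4$. The description involves a new necessary condition, which we prove for every closed triangulated manifold whose first Betti number modulo $2$ is nonzero.
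\end{abstract}

\maketitle

\section{Introduction}

A vector $(g_0,\dots,g_m)$ is an \emph{$M$-vector} if it is an initial part of the Hilbert function of a standard graded algebra. By the $g$-theorem \cite{BL,St,Ad,PP}, the $g$-vectors of triangulated $(d-1)$-spheres are exactly the $M$-vectors with $m=\lfloor \frac d2\rfloor$. It is a long-standing problem to find such a description for other manifolds. Complete answers are known for surfaces and for some manifolds of small dimension \cite{Wa,LSS,Sw,CSS}, and for balls up to dimension $6$ \cite{GMN}. The aim of this paper is to give a complete answer, in all dimensions, for the two sphere bundles over the circle. To our knowledge these are the first closed manifolds other than spheres for which this is done in every dimension.

We assume throughout that $d\geq4$ and put $m=\lfloor\frac d2\rfloor$. A \emph{homology $(d-1)$-manifold} is a pure $(d-1)$-dimensional simplicial complex $\Delta$ in which the link of each nonempty face $F$ has the $\FF_2$-homology of $S^{d-1-\#F}$. Triangulations of closed topological manifolds have this property. We write $\beta_i(\Delta)=\dim\widetilde H_i(\Delta;\FF_2)$. Following Murai and Nevo \cite{MN}, the \emph{$\tilde g$-vector} $\tilde g(\Delta)=(\tilde g_0,\dots,\tilde g_m)$ is given by $\tilde g_0=1$ and
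$$\tilde g_i=h_i(\Delta)-h_{i-1}(\Delta)-\binom{d+1}{i}\sum_{j=1}^i(-1)^{i-j}\beta_{j-1}(\Delta).$$
For triangulations of a fixed manifold, $\tilde g(\Delta)$ and the face vector of $\Delta$ determine each other.

Murai and Nevo proved that $\tilde g(\Delta)$ is an $M$-vector under a Lefschetz hypothesis on the vertex links, which is now known to hold in characteristic $2$. They also proposed a stronger condition \cite[Conjecture 5.9]{MN}. For a sphere bundle over the circle, its numerical consequences add only the trivial bound $f_1\leq\binom{f_0}{2}$. We will see that these conditions are not sufficient.

The correct condition is the following. We call $(g_0,\dots,g_m)$ an \emph{$M_d$-vector} if $g_1\geq d$ and there is a homogeneous ideal $I$ in a polynomial ring $T=\kk[y_1,\dots,y_{g_1}]$ such that
$$I\supset\zz^2\quad\mbox{and}\quad \dim_\kk (T/I)_i=g_i\ \mbox{ for } i\leq m,$$
where $\zz$ is the ideal generated by the last $d$ variables. Our results are as follows.

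\begin{itemize}
\item[(a)] \emph{Necessity:} The $\tilde g$-vector of every connected homology $(d-1)$-manifold with $\beta_1\neq0$ is an $M_d$-vector (Theorem \ref{nec}).
\item[(b)] \emph{Sufficiency:} Every $M_d$-vector is the $\tilde g$-vector of a triangulated $S^{d-2}$-bundle over $S^1$ (Theorem \ref{suf}). So the condition in (a) cannot be improved.
\item[(c)] \emph{The $g$-theorem for sphere bundles:} For each of the two bundles, the $\tilde g$-vectors of its triangulations are exactly the $M_d$-vectors, except that the smallest vector $(1,d,0,\dots,0)$ occurs for only one of them (Theorem \ref{main}). We also state this as a list of inequalities (Corollary \ref{numerical}).
\end{itemize}

Statement (c) was known for $d=4$ by work of Walkup \cite{Wa}, and for $d=5$ by work of Swartz \cite{Sw} and of Chestnut, Sapir and Swartz \cite{CSS}. For $d\geq 6$, the possible pairs $(f_0,f_1)$ were found in \cite{CSS}.

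The proof of (a) starts from the discovery of Novik and Swartz \cite{NS} that cohomology classes give socle elements in quotients of the Stanley--Reisner ring. A nonzero class in $H^1(\Delta;\FF_2)$ gives $\binom{d+1}{2}$ quadrics. The new point is that these quadrics restrict to a \emph{basis} of the quadrics on a general $d$-dimensional subspace. We prove this by placing the vertices on the moment curve and differentiating a sum of squares in characteristic $2$. Differentiation of this kind is due to Papadakis and Petrotou \cite{PP}, and it was used on the moment curve in \cite{AH}. The construction for (b) combines the balls of Billera--Lee and Kalai \cite{BL,Ka3} with K\"uhnel's cyclic triangulations \cite{Ku}.

Section 2 collects the facts we need on $\tilde g$-vectors and $M_d$-vectors. Section 3 proves a rigidity statement, which is used in Section 4 to obtain (a). Section 5 contains the construction. Section 6 proves (c) and ends with open problems.

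\section{$\tilde g$-vectors and $M_d$-vectors}

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with $f_i$ faces of dimension $i$. Its $h$-numbers are the coefficients of
$$h(\Delta;z)=\sum_{i=0}^d f_{i-1}z^i(1-z)^{d-i},$$
and $g_i(\Delta)=h_i(\Delta)-h_{i-1}(\Delta)$. For a homology manifold, Klee's Dehn--Sommerville relations \cite{Kl} say that $h_{d-i}-h_i$ depends only on $d$, $i$ and the Euler characteristic. This is why $\tilde g(\Delta)$ and the Betti numbers determine all face numbers. If $\Delta$ is connected and has $n$ vertices, then
$$\tilde g_1=n-d-1,\qquad \tilde g_2=f_1-dn+\binom{d+1}{2}(1-\beta_1).$$

Let $\kk$ be an algebraically closed field of characteristic $2$ and of infinite transcendence degree over $\FF_2$. For a complex $\Delta$ on $[n]=\{1,\dots,n\}$, let $S=\kk[x_1,\dots,x_n]$, let $I_\Delta\subset S$ be the Stanley--Reisner ideal, and let $\kk[\Delta]=S/I_\Delta$. For linear forms $\theta_1,\dots,\theta_{d+1}$ we put
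$$R=\kk[\Delta]/(\theta_1,\dots,\theta_{d+1}).$$

\begin{lemma}[Murai--Nevo]\label{MN}
Let $\Delta$ be a connected homology $(d-1)$-manifold. If $\theta_1,\dots,\theta_{d+1}$ are general, then $R$ has a homogeneous ideal $J$ with $\dim_\kk(R/J)_i=\tilde g_i(\Delta)$ for all $i\leq m$.
\end{lemma}

This is \cite[Theorem 5.4(i)]{MN}. That theorem assumes that $\Delta$ is orientable over $\kk$ and that its vertex links have the weak Lefschetz property. The first assumption is automatic in characteristic $2$, and the second holds by \cite{PP} and \cite[Theorem 1.2]{KX}. The linear forms must satisfy the surjectivity condition of \cite[Lemma 5.3]{MN}, which is open and nonempty.

We next describe $M_d$-vectors by monomials. Put $y_0=1$. A nonempty finite set of monomials in $y_1,y_2,\dots$ is a \emph{shifted order ideal} if it is closed under replacing a factor $y_j$ by $y_i$ with $0\leq i<j$.

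\begin{lemma}\label{shifted}
Let $(g_0,\dots,g_m)$ be an $M_d$-vector and $s=g_1-d$. There is a shifted order ideal $U$ in $y_1,\dots,y_{s+d}$ which has exactly $g_i$ monomials of degree $i$ for $i\leq m$, has none of larger degree, and contains no product $y_iy_j$ with $i,j>s$.
\end{lemma}

\begin{proof}
Replacing $I$ by an initial ideal, we may assume that it is a monomial ideal containing $\zz^2$. Regard it as an ideal over $\QQ$ and take its generic initial ideal for a term order with $y_{s+d}>\cdots>y_1$. The result is strongly stable and has the same Hilbert function as $I$. It contains $\zz^2$, since $\zz^2$ is strongly stable and so equals its own generic initial ideal (see \cite[Chapter 4]{HH}). Let $U$ be the set of monomials of degree $\leq m$ outside it.
\end{proof}

\section{Rigidity on the moment curve}

In this section, $K$ is any field of characteristic $2$ containing algebraically independent elements $t_1,\dots,t_n$. Let $P_e\subset K[Y]$ be the space of polynomials of degree $<e$. Let $\Sigma_e\subset K[X,Y]$ be the space of symmetric polynomials of degree $<e$ in each variable. Thus $\dim_K\Sigma_e=\binom{e+1}{2}$.

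Let $\Gamma$ be a graph whose vertices lie in $[n]$. An \emph{$e$-motion} of $\Gamma$ assigns a polynomial $p_u\in P_e$ to each vertex $u$, so that
$$p_u(t_v)=p_v(t_u)\quad\mbox{for every edge }\{u,v\}.$$
Each $r\in\Sigma_e$ defines an $e$-motion $p_u=r(t_u,Y)$, which we call \emph{trivial}. If $\Gamma$ has at least $e$ vertices, then this motion determines $r$. We say that $\Gamma$ is \emph{$e$-rigid} if all its $e$-motions are trivial. This is Kalai's hyperconnectivity \cite{Ka1} for points on the moment curve; see also \cite{CS}. The next lemma adapts the usual coning and vertex splitting arguments \cite{Ka2,Wh}.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(i)] The complete graph on $e$ vertices is $e$-rigid.
\item[(ii)] The cone over an $e$-rigid graph is $(e+1)$-rigid.
\item[(iii)] The graph of a triangulated $2$-sphere is $3$-rigid.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There is a unique polynomial $r(X,Y)$ of degree $<e$ in each variable with $r(t_u,t_v)=p_u(t_v)$ for all vertices $u,v$. It is symmetric by uniqueness.

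(ii) Let $a$ be the apex and $(p_u)$ an $(e+1)$-motion. After subtracting the trivial motion of $p_a(X)+p_a(Y)-p_a(t_a)$, we have $p_a=0$. Then $p_u(t_a)=0$ for $u\neq a$, so $p_u=(t_u-t_a)(Y-t_a)q_u$ with $q_u\in P_e$. The $q_u$ form an $e$-motion of the base, which comes from some $r\in\Sigma_e$. Hence $(p_u)$ comes from $(X-t_a)(Y-t_a)r$.

(iii) It suffices to show that the space of $3$-motions has dimension at most $6$. A triangulated $2$-sphere has an edge $\{u,v\}$ whose contraction gives a smaller triangulated $2$-sphere or a triangle. The vertices $u$ and $v$ have two common neighbors $a,b$. Specialize the linear equations for motions by setting $t_u=t_v$. This cannot decrease the dimension of the solution space. The specialized equations force $p_u$ and $p_v$ to agree at $t_u$, $t_a$ and $t_b$, so $p_u=p_v$. The solutions are therefore the motions of the contracted graph, and we conclude by induction and (i).
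\end{proof}

\begin{proposition}\label{cocycle}
Let $\Delta$ be a connected homology $(d-1)$-manifold on $[n]$, let $\Phi$ be a $1$-cocycle on $\Delta$ with values in $\Sigma_d$, and let $p_1,\dots,p_n\in P_d$. Suppose that
$$\Phi_{uv}(t_u,t_v)=p_u(t_v)+p_v(t_u)\quad\mbox{for every edge }\{u,v\}\in\Delta.$$
Then $\Phi$ is a coboundary. If $\Phi=0$, then the $d$-motion $(p_u)$ is trivial.
\end{proposition}

\begin{proof}
Let $\Gamma$ be either a facet of $\Delta$ or the star of a face with $d-3$ vertices. The link of such a face is a triangulated $2$-sphere. So in both cases the graph of $\Gamma$ is $d$-rigid by Lemma \ref{rigid}. We claim that there are unique $r^\Gamma_u\in\Sigma_d$, indexed by the vertices of $\Gamma$, such that
\begin{equation}\label{primitive}
\Phi_{uv}=r^\Gamma_u+r^\Gamma_v\quad\mbox{and}\quad p_u=r^\Gamma_u(t_u,Y)
\end{equation}
for all edges and vertices of $\Gamma$.

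As $\Gamma$ is a cone, we can write $\Phi_{uv}=q_u+q_v$ on $\Gamma$ with $q_u\in\Sigma_d$. The polynomials $p_u+q_u(t_u,Y)$ form a $d$-motion of $\Gamma$, which comes from some $r\in\Sigma_d$. Then $r^\Gamma_u=q_u+r$ satisfies \eqref{primitive}. Two solutions differ by a single element of $\Sigma_d$ whose motion is zero, so they are equal.

Two facets $F,F'$ with a common ridge lie in the star of one face with $d-3$ vertices. By uniqueness, $r^F_u=r^{F'}_u$ for $u\in F\cap F'$. Any two facets containing $u$ are joined by a sequence of facets containing $u$ in which consecutive ones share a ridge, because the link of $u$ is a homology sphere. Hence $r_u=r_u^F$ does not depend on $F$, and $\Phi_{uv}=r_u+r_v$ on all of $\Delta$. If $\Phi=0$, then all $r_u$ are equal and $(p_u)$ is trivial.
\end{proof}

\section{The quadrics of a cohomology class}

In this section, $\Delta$ is a connected homology $(d-1)$-manifold on $[n]$. For an $\FF_2$-valued $1$-cocycle $\phi$ and linear forms $\theta=\sum a_ux_u$ and $\theta'=\sum b_ux_u$, define
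$$Q_\phi(\theta,\theta')=\sum_{\{u,v\}\in\Delta}\phi_{uv}(a_ub_v+a_vb_u)x_ux_v,$$
where the sum is over the edges of $\Delta$. Fix cocycles $\phi^1,\dots,\phi^{\beta_1}$ representing a basis of $H^1(\Delta;\FF_2)$. Let $N\subset R_2$ be the span of the quadrics
$$Q_{\phi^l}(\theta_i,\theta_j)\qquad(1\leq l\leq\beta_1,\ 1\leq i<j\leq d+1).$$

We will often use the following special linear forms. With $K$ and $t_u$ as in Section 3, put $\theta_f=\sum_uf(t_u)x_u$ for $f\in P_{d+1}$, and consider
\begin{equation}\label{special}
\theta_i=\theta_{Y^{i-1}}\qquad(i=1,\dots,d+1).
\end{equation}
The polynomials $(X^iY^j+X^jY^i)/(X+Y)$ with $0\leq i<j\leq d$ form a basis of $\Sigma_d$. So for this choice, the linear combinations of the $Q_\phi(\theta_i,\theta_j)$ are parametrized by $r\in\Sigma_d$ as
$$Q_\phi[r]=\sum_{\{u,v\}\in\Delta}\phi_{uv}(t_u+t_v)\,r(t_u,t_v)\,x_ux_v.$$

\subsection*{Socle elements}
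The first lemma is an explicit form, in degree $2$, of the socle elements of \cite{NS}.

\begin{lemma}\label{socle}
\begin{itemize}
\item[(i)] Every variable annihilates $N$.
\item[(ii)] For general $\theta_1,\dots,\theta_{d+1}$, we have $\dim_\kk R_2/N=\tilde g_2(\Delta)$.
\item[(iii)] If $\beta_1\neq0$, then $n\geq2d+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the star $\st(w)$ of a vertex $w$, write $\phi_{uv}=c_u+c_v$. Comparing coefficients shows that
$$Q_\phi(\theta,\theta')\equiv\theta'\sum_uc_ua_ux_u+\theta\sum_uc_ub_ux_u\pmod{I_{\st(w)}}.$$
Since $x_wI_{\st(w)}\subset I_\Delta$, we get $x_wQ_\phi(\theta,\theta')\in I_\Delta+(\theta,\theta')$.

(ii) The space $R_2/N$ is the cokernel of the linear map
$$S_1^{\,d+1}\oplus\kk^{\binom{d+1}{2}\beta_1}\longrightarrow\kk[\Delta]_2$$
given by the $\theta_i$ and the $Q_{\phi^l}(\theta_i,\theta_j)$. The target has dimension $n+f_1$. When the $\theta_i$ are independent, the kernel contains the $\binom{d+1}{2}$-dimensional space of Koszul relations. If it contains nothing else, then the cokernel has dimension $\tilde g_2$. This is an open condition, so it is enough to check it for the forms \eqref{special}, with $K=\kk$.

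In this case an element of the kernel is a relation
$$\sum_ux_u\theta_{f_u}=\sum_lQ_{\phi^l}[r_l]\quad\mbox{in }\kk[\Delta]_2,$$
with $f_u\in P_{d+1}$ and $r_l\in\Sigma_d$. The coefficient of $x_u^2$ gives $f_u(t_u)=0$, so $f_u=(Y+t_u)p_u$ with $p_u\in P_d$. Dividing the coefficient of $x_ux_v$ by $t_u+t_v$, we obtain
$$p_u(t_v)+p_v(t_u)=\sum_l\phi^l_{uv}\,r_l(t_u,t_v)$$
for every edge. By Proposition \ref{cocycle}, the cocycle $\sum_l\phi^lr_l$ is a coboundary. Hence all $r_l$ vanish, and then $(p_u)$ is trivial. So the kernel has dimension at most $\binom{d+1}{2}$.

(iii) The proof of (ii) shows that $\dim_\kk N=\binom{d+1}{2}\beta_1$. Since $R$ is generated by $n-d-1$ linear forms, $\binom{n-d}{2}\geq\binom{d+1}{2}$.
\end{proof}

\subsection*{Restriction to $d$ variables}
Assume now that $n\geq2d+1$. Let $t_1,\dots,t_n$ and $w_1,\dots,w_{n-2d}$ be algebraically independent elements of $\kk$, and let $K$ be the field they generate over $\FF_2$. By the Vandermonde determinant, there are unique $w_{n-2d+1},\dots,w_n\in K$ such that
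\begin{equation}\label{moments}
\sum_{u=1}^nw_uf(t_u)=0\qquad\mbox{for all }f\in P_{2d}.
\end{equation}
Thus $(w_u)$ is the generic solution of \eqref{moments}. No $w_u$ is zero. Otherwise some $f\in P_{2d}$ would be nonzero at $t_u$ and would vanish at the other $n-1\geq2d$ points.

\begin{lemma}\label{squares}
Let $c_{uv}=c_{vu}\in K$ be given for distinct $u,v\in[n]$, and suppose that
\begin{equation}\label{isotropic}
\sum_{u<v}c_{uv}^2\,(t_u+t_v)\,w_uw_v=0.
\end{equation}
Then there are $p_1,\dots,p_n\in P_d$ with $c_{uv}=p_u(t_v)+p_v(t_u)$ for all $u\neq v$.
\end{lemma}

\begin{proof}
The solutions of \eqref{isotropic} form a $K$-vector space, since $K$ has characteristic $2$. Every array $p_u(t_v)+p_v(t_u)$ with $p_u\in P_d$ is a solution. Indeed, for such an array the left side of \eqref{isotropic} equals
$$\sum_uw_u\sum_vw_v\,(t_u+t_v)\,p_u(t_v)^2,$$
and each inner sum vanishes by \eqref{moments}, because $(t_u+Y)p_u(Y)^2\in P_{2d}$.

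Let $L\subset[n]$ be a set of $d$ elements. By interpolation on $L$, we can choose $p_u$ for $u\in L$, and then $p_u$ for $u\notin L$, so that $p_u(t_v)+p_v(t_u)=c_{uv}$ whenever $\{u,v\}$ meets $L$. Subtracting this array, we may assume that $c_{uv}=0$ for all such pairs. It remains to show that $c_{uv}=0$ for $u,v\notin L$.

A derivation of $K$ can be prescribed freely on the generators of $K$. Its values on the remaining $w_u$ are then forced by differentiating \eqref{moments}. Therefore each vector $(\dot t,\dot w)\in K^{2n}$ satisfying
$$\sum_{u=1}^n\big(f(t_u)\,\dot w_u+w_uf'(t_u)\,\dot t_u\big)=0\qquad(f=1,Y,\dots,Y^{2d-1})$$
is the list of values of a derivation on the $t_u$ and $w_u$. The matrix of this system in the $2d$ unknowns $\dot t_u,\dot w_u$ with $u\in L$ is invertible. This is because $w_u\neq0$ and a nonzero element of $P_{2d}$ cannot have $d$ double roots. So a derivation can take arbitrary values on the $t_u$ and $w_u$ with $u\notin L$. In particular, we have derivations $\partial/\partial t_u$ and $\partial/\partial w_u$ that act on these elements as partial derivatives.

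Every derivation kills squares. Applying $\frac{\partial}{\partial t_u}\frac{\partial}{\partial w_u}\frac{\partial}{\partial w_v}$ to \eqref{isotropic}, for distinct $u,v\notin L$, gives $c_{uv}^2=0$.
\end{proof}

\begin{proposition}\label{span}
Let $\phi$ be an $\FF_2$-valued $1$-cocycle on $\Delta$ which is not a coboundary, and let $\theta_1,\dots,\theta_n$ be a general basis of $S_1$. Then the quadrics $Q_\phi(\theta_i,\theta_j)$ with $1\leq i<j\leq d+1$ form a basis of
$$\big(S/(\theta_1,\dots,\theta_{n-d})\big)_2.$$
\end{proposition}

\begin{proof}
We have $n\geq2d+1$ by Lemma \ref{socle}(iii). The space in question has dimension $\binom{d+1}{2}$, and spanning it is an open condition on $\theta_1,\dots,\theta_n$. So it suffices to find one basis, defined over the field $K$ above, for which the quadrics span.

Consider the surjective homomorphism
$$K[x_1,\dots,x_n]\longrightarrow K[\xi_0,\dots,\xi_{d-1}],\qquad x_u\longmapsto w_u\sum_{i=0}^{d-1}t_u^i\xi_i.$$
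Its kernel is generated by $n-d$ linear forms. By \eqref{moments} it contains $\theta_f$ for all $f\in P_{d+1}$. Hence we can extend the forms \eqref{special} to a basis in which $\theta_1,\dots,\theta_{n-d}$ generate the kernel.

Let $\lambda$ be a $K$-linear functional on the quadrics in $\xi_0,\dots,\xi_{d-1}$ that vanishes on the image of $Q_\phi[r]$ for every $r\in\Sigma_d$. We must show that $\lambda=0$. Put
$$\rho=\sum_{i,j=0}^{d-1}\lambda(\xi_i\xi_j)X^iY^j\in\Sigma_d.$$
The value of $\lambda$ on the image of $x_ux_v$ is $w_uw_v\rho(t_u,t_v)$. Taking $r=\rho$, we find
$$\sum_{\{u,v\}\in\Delta}\phi_{uv}\,\rho(t_u,t_v)^2\,(t_u+t_v)\,w_uw_v=0.$$
Since $\phi_{uv}=\phi_{uv}^2$, Lemma \ref{squares} applies with $c_{uv}=\phi_{uv}\rho(t_u,t_v)$ on edges and $c_{uv}=0$ on non-edges. It gives $p_u\in P_d$ with
$$\phi_{uv}\,\rho(t_u,t_v)=p_u(t_v)+p_v(t_u)$$
on all edges. By Proposition \ref{cocycle}, the $\Sigma_d$-valued cocycle $\phi\rho$ is a coboundary. As $\phi$ is not a coboundary, $\rho=0$, and so $\lambda=0$.
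\end{proof}

\subsection*{The necessary condition}

\begin{theorem}\label{nec}
If $\Delta$ is a connected homology $(d-1)$-manifold with $\beta_1(\Delta)\neq0$, then $\tilde g(\Delta)$ is an $M_d$-vector.
\end{theorem}

\begin{proof}
By Lemma \ref{socle}(iii), $s=\tilde g_1-d$ is nonnegative. Take a general basis $\theta_1,\dots,\theta_n$ of $S_1$, and let $J\subset R$ be as in Lemma \ref{MN}. By Lemma \ref{socle}(i), $N+J_{\geq3}$ is an ideal of $R$. By Lemmas \ref{MN} and \ref{socle}(ii), the algebra
$$A=R/(N+J_{\geq3})$$
satisfies $\dim_\kk A_i=\tilde g_i$ for all $i\leq m$.

Write $A=\kk[y_1,\dots,y_{s+d}]/I$ with $y_i=\theta_{d+1+i}$. Then $y_s=\theta_{n-d}$, so Proposition \ref{span} shows that $I+(y_1,\dots,y_s)$ contains every quadric. Thus, for each quadratic monomial $\mu\in\zz^2$, the ideal $I$ contains a quadric $\mu+q$ with $q\in(y_1,\dots,y_s)$. In the reverse lexicographic order with $y_{s+d}>\cdots>y_1$, its initial monomial is $\mu$. So the initial ideal of $I$ contains $\zz^2$, and it has the same Hilbert function as $I$.
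\end{proof}

\section{Construction of sphere bundles}

In this section we realize all $M_d$-vectors. We first build a $d$-ball by adding one vertex at a time, and then identify two facets of its boundary.

\subsection*{A chain of cones}
Put $k=m-1$ and $c=d+1-2k$, so that $c\in\{3,4\}$. A monomial of degree $\leq k$ can be written uniquely as $\mu=y_{e_1}\cdots y_{e_k}$ with $0\leq e_1\leq\cdots\leq e_k$. Define
$$D(\mu)=\bigcup_{l=1}^k\{2l-2+e_l,\ 2l-1+e_l\}.$$
We use the following fact from \cite{BL,Ka3}.

\begin{lemma}[Billera--Lee, Kalai]\label{squeezed}
Let $V$ be a shifted order ideal of monomials of degree $\leq k$. The sets $D(\mu)$ with $\mu\in V$ are the facets of a shellable, hence PL, $(2k-1)$-ball with $h$-polynomial $\sum_{\mu\in V}z^{\deg\mu}$.
\end{lemma}

For an integer $i$, let
$$F(i,\mu)=\{i-c+1,\dots,i\}\cup\{i-c-a:\ a\in D(\mu)\}.$$
This set has $d+1$ elements. Its largest element is $i$ and its smallest is $i-d-e_k$. In particular $F(i,1)=\{i-d,\dots,i\}$.

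Fix an $M_d$-vector $(g_0,\dots,g_m)$. Let $s$ and $U$ be as in Lemma \ref{shifted}, and put $n=s+2d+1$. For $1\leq i\leq s+d$, let $U_i$ be the set of monomials $\mu$ in $y_1,\dots,y_i$ with $y_i\mu\in U$. For $i=0$ and for $s+d<i<n$, let $U_i=\{1\}$. Each $U_i$ is a shifted order ideal of monomials of degree $\leq k$. By the choice of $U$,
\begin{equation}\label{variables}
U_i\mbox{ involves only the variables } y_j \mbox{ with } j\leq\min\{i,s\}.
\end{equation}

Let $C_i$ be the complex with facets $F(i,\mu)$ for $\mu\in U_i$. It is a cone with apex $i$, and we write $A_i$ for its base. By Lemma \ref{squeezed}, $A_i$ is a PL $(d-1)$-ball with $h$-polynomial $\sum_{\mu\in U_i}z^{\deg\mu}$. Since $c\geq3$, every facet of $A_i$ contains both $i-1$ and $i-2$.

\begin{lemma}\label{boundary}
For $1\leq i<n$, we have $A_i\subset\partial C_{i-1}$.
\end{lemma}

\begin{proof}
Let $\mu=y_{e_1}\cdots y_{e_k}\in U_i$ and $G=F(i,\mu)\setminus\{i\}$. Let $\mu^-$ be obtained from $\mu$ by lowering each nonzero index $e_l$ by one. Then $\mu^-\in U_{i-1}$. For $2\leq i\leq s+d$, this holds because $U$ is shifted and so contains $y_{i-1}\mu^-$. For the other values of $i$, we have $\mu^-=1$.

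Suppose that exactly $j$ of the indices $e_l$ are zero, and put $v=i-c-2j$. Then $G$ contains $v+1,\dots,i-1$ but not $v$, and
$$F(i-1,\mu^-)=G\cup\{v\}.$$
In any facet of $C_{i-1}$, the maximal run of consecutive elements ending at $i-1$ has length congruent to $c$ modulo $2$. In $G$ this run has length $c+2j-1$. So a facet of $C_{i-1}$ containing $G$ must contain $v$. Thus $G$ lies in exactly one facet of $C_{i-1}$.
\end{proof}

Let $B_i=C_0\cup\cdots\cup C_i$ and $B=B_{n-1}$. Each facet of $A_i$ contains $i-1$, and this vertex does not occur in $B_{i-2}$. So Lemma \ref{boundary} gives $A_i\subset\partial B_{i-1}$. Thus $B_i$ is obtained from $B_{i-1}$ by coning over a $(d-1)$-ball in its boundary. By induction, $B$ is a PL $d$-ball. By \eqref{variables}, its vertices are $-d,\dots,n-1$. Each coning adds $z\,h(A_i;z)$ to the $h$-polynomial. Each monomial of $U$ other than $1$ is $y_i\mu$ for a unique $i\leq s+d$ and $\mu\in U_i$, and the last $d$ cones add one facet each. Therefore
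\begin{equation}\label{hB}
h(B;z)=\sum_{i=0}^mg_iz^i+dz.
\end{equation}

\subsection*{Adding the handle}
We recall Walkup's handle addition \cite{Wa,Ka2}. Let $G_-$ and $G_+$ be disjoint facets of a PL $(d-1)$-sphere. Let $\psi:G_-\to G_+$ be a bijection such that $v$ and $\psi(v)$ have distance at least $3$ in the graph, for every $v\in G_-$. Delete the two facets and identify each $v$ with $\psi(v)$. The result triangulates $S^1\times S^{d-2}$ or the non-orientable $S^{d-2}$-bundle over $S^1$.

\begin{theorem}\label{suf}
Every $M_d$-vector $(g_0,\dots,g_m)$ is the $\tilde g$-vector of a triangulated $S^{d-2}$-bundle over $S^1$. If $g_1>d$, then it occurs for both the orientable and the non-orientable bundle.
\end{theorem}

\begin{proof}
Let $G_-=\{-d,\dots,-1\}$, $G_+=\{n-d,\dots,n-1\}$ and $\psi(v)=v+n$. The only facet of $B$ containing $G_-$ is $F(0,1)$, since every other facet has at least two nonnegative vertices. The only facet containing $G_+$ is $F(n-1,1)$. So $G_-$ and $G_+$ are facets of $\partial B$.

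Define the \emph{level} of a vertex by
$$\ell(v)=\begin{cases}v&\mbox{if }v\leq0,\\ 0&\mbox{if }0\leq v\leq s,\\ v-s&\mbox{if }v\geq s.\end{cases}$$
We claim that the levels within a facet of $C_i$ differ by at most $d$. For $i\leq s$, they lie between $-d$ and $0$. For $s<i\leq s+d$, the smallest vertex is at least $i-d-s$ by \eqref{variables}, so the levels lie between $i-s-d$ and $i-s$. For $i>s+d$, the facet consists of $d+1$ consecutive integers. This proves the claim. On the other hand,
$$\ell(\psi(v))-\ell(v)=2d+1\qquad(v\in G_-).$$
Hence $v$ and $\psi(v)$ have distance at least $3$. Let $\Delta$ be the sphere bundle obtained from $\partial B$ by handle addition.

The Dehn--Sommerville relations for the ball $B$ give $g_i(\partial B)=h_i(B)-h_{d+1-i}(B)$. By \eqref{hB}, this equals $h_i(B)$ for $i\leq m$. Handle addition removes two facets and one copy of each nonempty proper face of a $(d-1)$-simplex, so
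$$h(\Delta;z)=h(\partial B;z)-1+(1-z)^d-z^d.$$
Multiplying by $1-z$, we get
$$g_1(\Delta)=h_1(B)-d,\qquad g_i(\Delta)=h_i(B)+(-1)^i\binom{d+1}{i}\quad(2\leq i\leq m).$$
The only nonzero Betti number of $\Delta$ in dimensions below $m$ is $\beta_1=1$. Together with \eqref{hB}, this gives $\tilde g(\Delta)=(g_0,\dots,g_m)$.

Now suppose that $s\geq1$. Let $B^+=C_{s+1}\cup\cdots\cup C_{n-1}$. By Lemma \ref{boundary}, $B^+$ is a PL ball which has $A_{s+1}$ in its boundary, and its faces with all vertices $\leq s$ are those of $A_{s+1}$. Thus $B$ is obtained by gluing $B_s$ and $B^+$ along $A_{s+1}$. Let $\pi$ be the transposition of the vertices $s-1$ and $s$. Every facet of $A_{s+1}$ contains both of them. So $\pi$ maps $A_{s+1}$ to itself and reverses its orientation. Therefore
$$B'=B_s\cup\pi(B^+)$$
is a PL ball with the same face numbers as $B$. The transposition $\pi$ preserves levels and fixes $G_-$ and $G_+$ pointwise. So handle addition along $\psi$ also applies to $\partial B'$, and it gives a bundle $\Delta'$ with $\tilde g(\Delta')=\tilde g(\Delta)$.

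Orient $B$ and $B'$ so that they agree on $B_s$. Then $\pi$ carries the orientation of $B^+\subset B$ to the opposite of the orientation of $\pi(B^+)\subset B'$. Hence $B$ and $B'$ induce the same orientation on $G_-$ and opposite orientations on $G_+$. It follows that exactly one of $\Delta$ and $\Delta'$ is orientable.
\end{proof}

\begin{remark}
Suppose that $r$ is the largest index with $g_r\neq0$. By \eqref{hB} and \cite[Theorem 3.1]{MN}, the balls $B$ and $B'$ have no interior faces of dimension $\leq d-r-1$. Identifying $G_-$ with $G_+$ in either ball creates only one new interior face, of dimension $d-1$. So the bundles constructed above are $r$-stacked in the sense of \cite{MN}.
\end{remark}

\section{Face numbers of sphere bundles over the circle}

We now combine the results of Sections 4 and 5.

\begin{theorem}\label{main}
Let $d\geq4$, and let $\mathcal E$ be $S^1\times S^{d-2}$ or the non-orientable $S^{d-2}$-bundle over $S^1$. A vector $(g_0,\dots,g_m)\neq(1,d,0,\dots,0)$ is the $\tilde g$-vector of a triangulation of $\mathcal E$ if and only if it is an $M_d$-vector. The vector $(1,d,0,\dots,0)$ occurs if and only if $d$ is odd and $\mathcal E$ is orientable, or $d$ is even and $\mathcal E$ is non-orientable.
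\end{theorem}

\begin{proof}
Both bundles have $\beta_1=1$, so Theorem \ref{nec} gives the necessity. The only $M_d$-vector with $g_1=d$ is $(1,d,0,\dots,0)$, and all others occur by Theorem \ref{suf}. A triangulation with $\tilde g_1=d$ has $2d+1$ vertices. By \cite{BD,CSS}, the only triangulated $S^{d-2}$-bundle over $S^1$ with $2d+1$ vertices is the one of K\"uhnel \cite{Ku}, which is orientable exactly when $d$ is odd.
\end{proof}

The condition can be written as a list of inequalities. Let $a\mapsto a^{\langle i\rangle}$ be Macaulay's function: if $a=\binom{a_i}{i}+\cdots+\binom{a_j}{j}$ with $a_i>\cdots>a_j\geq j\geq1$, then $a^{\langle i\rangle}=\binom{a_i+1}{i+1}+\cdots+\binom{a_j+1}{j+1}$, and $0^{\langle i\rangle}=0$. Given $s\geq1$, put $N_i=\binom{s+i-1}{i}$. For $i\geq2$, define
$$a^{[i]}=\begin{cases}a^{\langle i\rangle}&\mbox{if }a<N_i,\\ N_{i+1}+qN_i+r^{\langle i-1\rangle}&\mbox{if }a=N_i+qN_{i-1}+r,\end{cases}$$
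where $q\geq0$ and $0\leq r<N_{i-1}$ are integers.

\begin{corollary}\label{numerical}
Let $\mathcal E$ be either bundle and $s\geq1$. A nonnegative integer vector $(1,s+d,g_2,\dots,g_m)$ is the $\tilde g$-vector of a triangulation of $\mathcal E$ if and only if
$$g_2\leq\binom{s+1}{2}+ds\qquad\mbox{and}\qquad g_{i+1}\leq g_i^{[i]}\quad(2\leq i<m).$$
\end{corollary}

\begin{proof}
Order the variables of $T$ by $y_{s+d}>\cdots>y_1$. By Shakin's extension of Macaulay's theorem \cite{Sh}, every homogeneous ideal containing $\zz^2$ has the same Hilbert function as $\zz^2+I$ for some lexsegment ideal $I$. The monomials of degree $i$ outside $\zz^2$, in increasing lexicographic order, are the $N_i$ monomials in $y_1,\dots,y_s$ followed by $d$ blocks of size $N_{i-1}$. The $j$th block consists of the products of $y_{s+j}$ with monomials in $y_1,\dots,y_s$. For $i=2$ this gives the first inequality. For $i\geq2$, exactly $a^{[i]}$ monomials of degree $i+1$ have all their divisors of degree $i$ among the first $a$ monomials of this list. This gives the other inequalities, and Theorem \ref{main} completes the proof.
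\end{proof}

\begin{example}
Let $d=6$. The vector $(1,7,3,4)$ is an $M$-vector, and it corresponds to $(f_0,f_1,f_2)=(14,87,229)$, so it also satisfies $f_1\leq\binom{f_0}{2}$. However, here $s=1$ and $3^{[2]}=3$. Thus it is not the $\tilde g$-vector of any connected homology $5$-manifold with $\beta_1\neq0$.
\end{example}

Our results use only the first cohomology group, and we have not proved a version for higher cohomology. The socle elements of a class in $H^{k-1}$ should span a space of dimension $\binom{d+1}{k}$, which is also the number of monomials of degree $k$ in $d+2-k$ variables. This suggests the following extension of Theorem \ref{nec}, which is the case $k=2$.

\begin{conjecture}
Let $2\leq k\leq m$, and let $\Delta$ be a connected homology $(d-1)$-manifold with $\beta_{k-1}(\Delta)\neq0$. Then $\tilde g(\Delta)$ is an initial part of the Hilbert function of a quotient of $\kk[y_1,\dots,y_{\tilde g_1}]/(y_1,\dots,y_{d+2-k})^k$.
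\end{conjecture}

When $\beta_1\geq2$, Proposition \ref{span} applies to each nonzero class separately, but we do not know how the resulting conditions interact.

\begin{question}
For $b\geq2$, which $M_d$-vectors are $\tilde g$-vectors of triangulations of a connected sum of $b$ copies of $S^1\times S^{d-2}$?
\end{question}

\end{document}
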